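\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,times,cite}

\def\ba{{\bf a}}\def\bb{{\bf b}}\def\bd{{\bf d}}\def\bp{{\bf p}}
\def\br{{\bf r}}\def\bs{{\bf s}}\def\bu{{\bf u}}\def\bv{{\bf v}}
\def\bw{{\bf w}}\def\bx{{\bf x}}
\def\beps{{\boldsymbol\epsilon}}\def\bxi{{\boldsymbol\xi}}
\def\bdel{{\boldsymbol\delta}}
\def\Exp{{\rm E}}\def\Var{{\rm Var}}\def\diag{{\rm diag}}
\def\Df{D_{\rm f}}\def\Du{D_{\rm u}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Over-the-Air Computation with Individual Power Constraints:\\
Threshold Power Control Is Optimal Among All Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines the least mean squared error with which a receiver can learn a weighted sum of independent Gaussian sources over a Gaussian multiple-access channel. Each sensor observes one source, has its own channel gain and power limit, and gets one channel use per sample. The answer is given in closed form for all weights, gains, powers, and numbers of sensors. It is attained without coding by threshold power control, in which the weak sensors use full power and the others invert their channels. No block code does better, even with noiseless feedback. The converse is built from the threshold solution that Jing and Jafarkhani found for relay beamforming. The parts of the weights that the threshold cuts off turn out to combine the single-sensor information bounds into a tight one.

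Correlated sources are treated next. Suppose that the correlations are only known to lie below a common constant or, more generally, below the entries of a correlation matrix whose inverse has nonpositive off-diagonal entries. Then threshold power control is exactly minimax among all codes at every signal-to-noise ratio. The proof averages cut-set bounds over a randomly grown set of sensors. For an arbitrary known covariance, we find the exact worst-case power penalty that each sensor pays for not coding. It follows that uncoded transmission is optimal for all power limits if and only if the sources are independent.
\end{abstract}

\section{Introduction}
In many wireless systems the receiver wants only a weighted sum of the data held by the transmitters. Averaging sensor readings and aggregating gradients in federated learning are two examples. Since the channel adds the signals sent over it, the transmitters can send scaled copies of their data at the same time and let the channel do the addition. This is known as over-the-air computation \cite{survey}. A basic question is how much it loses by not coding. For one Gaussian source and one Gaussian channel of the same bandwidth, nothing is lost \cite{Goblick}. With several transmitters the matter is less clear. Source--channel separation fails \cite{CES}, feedback enlarges the capacity region \cite{Ozarow}, and lattice codes can beat uncoded transmission \cite{SV}.

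Exact answers are known for special networks. Nazer and Gastpar \cite{NG} showed that uncoded transmission is optimal for the sum of i.i.d.\ Gaussian sources when all gains and powers are equal. Gastpar \cite{Gastpar} proved its optimality when identical sensors observe one hidden source. Tian, Chen, Diggavi, and Shamai \cite{TCDS} extended this to unequal sensors whose powers and gains are matched to their observations by a proportionality condition. Lapidoth and Tinguely \cite{LT,LTfb} studied the reconstruction of both components of a bivariate source, without and with feedback, and found uncoded transmission optimal below a threshold on the signal-to-noise ratio (SNR). Other limits of over-the-air schemes concern orders of magnitude \cite{LBO,JMT} or degrees of freedom \cite{DSJ}. None of these results gives the least distortion of a sum when the channel gains are arbitrary.

Arbitrary gains have been handled within the class of linear schemes. Jing and Jafarkhani \cite{JJ} maximized the receive SNR of an amplify-and-forward network in which each relay has its own power limit. They ordered the relays by a single ratio and showed that those above a threshold use full power, while the rest back off by one common scalar. The same rule was later derived for over-the-air computation in \cite{Cao,Liu}. These works compare it only with other linear schemes. To our knowledge, it has been open whether a block code can beat it. One might expect so, because the rule leaves power unused at the strong sensors and delivers the weak sensors' data with the wrong weights. The usual cut-set bound leaves room for a gain of up to 3\,dB.

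We show that there is no such gain. Our approach is to use the threshold solution of \cite{JJ} to construct a converse. Every code, linear or not, defines a positive semidefinite matrix that measures the precision it gives the receiver. We bound this matrix in one direction, namely that of the parts of the weights which the threshold cuts off. The equation that fixes the threshold then makes the bound equal to the uncoded distortion. This solves the problem for independent sources (Theorem~\ref{thm-ind}). For positively dependent sources, the same direction has to be written as an average over cuts, and we construct a random cut that does so without loss. This gives an exact minimax solution under bounded correlation (Theorem~\ref{thm-minimax}). For a general covariance, we determine how much power coding can save (Theorem~\ref{thm-general}). All the converses hold at every block length and allow feedback.

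Section~\ref{sec-model} describes the network and the codes. Section~\ref{sec-ind} solves the problem for independent sources, and Section~\ref{sec-cor} deals with correlated ones. Section~\ref{sec-con} summarizes the results and lists what remains open.

\section{Sensor Network Model and Problem Statement}
\label{sec-model}
There are $K$ sensors and one receiver. Sensor $i$ observes $s_i^n=(s_i(1),\dots,s_i(n))$. Unless stated otherwise, the vectors $\bs(t)=[s_1(t)\ \cdots\ s_K(t)]^T$ are i.i.d.\ $\mathcal N(0,\Sigma)$, where $\Sigma$ is positive definite with unit diagonal. The receiver wants $T(t)=\bw^T\bs(t)$ for given nonzero weights. By changing the signs of the sources, we take $w_i>0$.

Sensor $i$ has channel gain $g_i\ne0$ and average power limit $P_i>0$, and the noise has unit variance. We absorb the gain into the transmitted signal and put $a_i=|g_i|\sqrt{P_i}$. The channel and the power constraints then read
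\begin{equation}
y(t)=\sum_{i=1}^Kx_i(t)+z(t),\qquad \frac1n\sum_{t=1}^n\Exp\,x_i(t)^2\le a_i^2,
\label{channel}
\end{equation}
for $t=1,\dots,n$, where the $z(t)$ are i.i.d.\ $\mathcal N(0,1)$ and independent of the sources.

In a \emph{code with feedback}, $x_i(t)$ is an arbitrary function of $(s_i^n,y^{t-1},\omega)$, and the estimate $\hat T(t)$ is an arbitrary function of $(y^n,\omega)$. Here $\omega$ is common randomness, independent of the sources and the noise. In a code without feedback, $x_i(t)$ does not depend on $y^{t-1}$. The distortion of a code is $\frac1n\sum_t\Exp(T(t)-\hat T(t))^2$. Its infimum over all block lengths and codes is denoted by $\Df(\ba)$ with feedback and by $D^*(\ba)$ without.

An \emph{uncoded scheme} sends $x_i(t)=u_is_i(t)$ with $|u_i|\le a_i$ and estimates $\hat T(t)=\gamma y(t)$. Its distortion is
\begin{equation}
\gamma^2+(\bw-\gamma\bu)^T\Sigma(\bw-\gamma\bu).
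\label{uncoded}
\end{equation}
Let $\Du(\ba)$ be the minimum of (\ref{uncoded}) over $\bu$ and $\gamma$. Clearly $\Df\le D^*\le\Du$. The \emph{threshold scheme} with parameter $\gamma>0$ is the uncoded scheme with $u_i=\min\{a_i,w_i/\gamma\}$. For this scheme, $\bw-\gamma\bu$ is the \emph{residual} vector $\br(\gamma)$ given by
\begin{equation}
r_i(\gamma)=\max\{w_i-\gamma a_i,0\}.
\label{residual}
\end{equation}
Our problem is to find $D^*$ and $\Df$, and to decide when the threshold scheme attains them.

\section{Optimal Coding for Independent Sources}
\label{sec-ind}
This section settles the case $\Sigma=I$. The result is proved in Section~\ref{sec-result}, interpreted in Section~\ref{sec-discussion}, and illustrated in Section~\ref{sec-numerical}.

\subsection{Analytical Result}
\label{sec-result}
The first two lemmas hold for every $\Sigma$ and are used again later. We write $\Theta=\Sigma^{-1}$. For sets $A,B\subseteq\{1,\dots,K\}$, the symbols $\bv_A$ and $M_{AB}$ denote the corresponding subvector and submatrix. The $i$th unit vector is $\bdel_i$. Inequalities between vectors are entrywise, and $\preceq$ is the semidefinite order.

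Fix a code with feedback, and define
\[
\beps(t)=\bs(t)-\Exp[\bs(t)\,|\,y^n,\omega],\quad
\Delta=\frac1n\sum_{t=1}^n\Exp\,\beps(t)\beps(t)^T,\quad
Q=\frac1n\sum_{t=1}^n\Exp\,\bx(t)\bx(t)^T.
\]
The distortion of the code is at least $\bw^T\Delta\bw$. Also, $\Delta\preceq\Sigma$ and $Q_{ii}\le a_i^2$. The next lemma is a cut-set argument of the kind used in \cite{LTfb}. We apply it to the whole error covariance matrix, as is done in Gaussian multiterminal source coding \cite{WTV,WCW}.

\begin{lemma}
\label{lem-cut}
The matrix $\Delta$ is invertible, and $J=\Delta^{-1}-\Theta$ is positive semidefinite. Let $A$ be a nonempty set of sensors. If $\bv$ vanishes outside $A$ and $\xi_i=1$ for all $i\in A$, then
\begin{equation}
\bv^TJ\bv\le(\bv^T\Theta\bv)(\bxi^TQ\bxi).
\label{cut}
\end{equation}
\end{lemma}

\begin{proof}
Let $B$ be the complement of $A$, and put $I_A=I(\bs_A^n;y^n\,|\,\bs_B^n,\omega)$. The inputs $\bx_B(t)$ are functions of $(\bs_B^n,y^{t-1},\omega)$. Given these variables, $y(t)$ therefore differs from $\bxi^T\bx(t)+z(t)$ by a known amount. Since $z(t)$ is independent of $\bx(t)$, the Gaussian maximum entropy bound and Jensen's inequality give
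\begin{align}
I_A&=\sum_t\left[h(y(t)\,|\,y^{t-1},\bs_B^n,\omega)-h(z(t))\right]\nonumber\\
&\le\sum_t\left[h(\bxi^T\bx(t)+z(t))-h(z(t))\right]
\le\frac n2\log(1+\bxi^TQ\bxi).
\label{upper}
\end{align}

Take first $A=\{1,\dots,K\}$. By (\ref{upper}), $h(\bs^n|y^n,\omega)$ is finite. It is at most $\sum_th(\beps(t))\le\frac n2\log\det(2\pi e\Delta)$, so $\Delta$ is invertible. Then $\Delta\preceq\Sigma$ implies $J\succeq0$.

For general $A$, let $L=\Delta_{AB}\Delta_{BB}^{-1}$. The time-averaged covariance of $\beps_A(t)-L\beps_B(t)$ is the Schur complement $\Delta_{AA}-\Delta_{AB}\Delta_{BB}^{-1}\Delta_{BA}$, which equals $(\Theta_{AA}+J_{AA})^{-1}$. This random vector differs from $\bs_A(t)$ by a function of $(\bs_B^n,y^n,\omega)$. By the concavity of $\log\det$,
\[
h(\bs_A^n\,|\,\bs_B^n,y^n,\omega)\le\sum_th(\beps_A(t)-L\beps_B(t))
\le\frac n2\log\det\!\left(2\pi e(\Theta_{AA}+J_{AA})^{-1}\right).
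\]
We also have $h(\bs_A^n|\bs_B^n,\omega)=\frac n2\log\det(2\pi e\,\Theta_{AA}^{-1})$. Hence $I_A\ge\frac n2\log\det(I+N)$, where $N=\Theta_{AA}^{-1/2}J_{AA}\Theta_{AA}^{-1/2}$. Since $N\succeq0$, we have $\det(I+N)\ge1+\lambda_{\max}(N)$. Comparison with (\ref{upper}) yields $\lambda_{\max}(N)\le\bxi^TQ\bxi$, which is (\ref{cut}).
\end{proof}

Because $J\succeq0$, the quantity $\|\bv\|_J=(\bv^TJ\bv)^{1/2}$ is a seminorm. Taking $A=\{i\}$ and $\bv=\bxi=\bdel_i$ in (\ref{cut}) gives $\|\bdel_i\|_J\le\sqrt{\Theta_{ii}}\,a_i$. By the triangle inequality, every $\bv$ satisfies
\begin{equation}
\|\bv\|_J\le\sum_{i=1}^K\sqrt{\Theta_{ii}}\,a_i|v_i|.
\label{single}
\end{equation}
The second lemma says that it is enough to bound this seminorm in one well-chosen direction.

\begin{lemma}
\label{lem-cert}
Suppose that a vector $\br$ and a number $\gamma\ge0$ satisfy
\begin{equation}
(\bw-\br)^T\Sigma\br=\gamma^2\qquad\mbox{and}\qquad\|\Sigma\br\|_J\le\gamma.
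\label{cert}
\end{equation}
Then the distortion of the code is at least $\gamma^2+\br^T\Sigma\br$.
\end{lemma}

\begin{proof}
Let $\bv=\Sigma\br$. Expanding $(\Delta\bw-\bv)^T\Delta^{-1}(\Delta\bw-\bv)\ge0$ gives
\[
\bw^T\Delta\bw\ge2\bw^T\bv-\bv^T\Theta\bv-\|\bv\|_J^2
\ge2(\gamma^2+\br^T\Sigma\br)-\br^T\Sigma\br-\gamma^2.\qedhere
\]
\end{proof}

Now let $\Sigma=I$. Minimizing (\ref{uncoded}) over $\gamma$ leaves $\|\bw\|^2-(\bw^T\bu)^2/(1+\|\bu\|^2)$. Maximizing this ratio over a box is exactly the problem solved in \cite{JJ}, and we use the ordering found there. Put $\phi_i=w_i/a_i$ and $\phi_{K+1}=0$, and label the sensors so that $\phi_1\ge\dots\ge\phi_K$. Define $\gamma_0=0$ and
\[
\gamma_k=\frac{\sum_{m=1}^ka_mw_m}{1+\sum_{m=1}^ka_m^2},\qquad k=1,\dots,K.
\]
Let $k_0$ be the smallest $k\ge1$ with $\gamma_k\ge\phi_{k+1}$. It exists because $\gamma_K>0$. Put $\gamma^*=\gamma_{k_0}$.

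\begin{lemma}
\label{lem-threshold}
The residual $r_i(\gamma^*)$ is positive exactly when $i\le k_0$, and $\ba^T\br(\gamma^*)=\gamma^*$.
\end{lemma}

\begin{proof}
The number $\gamma_k$ is a weighted average of $\gamma_{k-1}$ and $\phi_k$, with positive weights proportional to $1+\sum_{m<k}a_m^2$ and $a_k^2$. By the choice of $k_0$, we have $\gamma_{k_0-1}<\phi_{k_0}$. Hence $\phi_{k_0}>\gamma^*\ge\phi_{k_0+1}$, which is the first claim. It follows that
\[
\ba^T\br(\gamma^*)=\sum_{m\le k_0}a_mw_m-\gamma^*\sum_{m\le k_0}a_m^2=\gamma^*.\qedhere
\]
\end{proof}

We can now state the optimum over all codes.

\begin{theorem}
\label{thm-ind}
For independent sources and all $\bw$ and $\ba$,
\begin{equation}
\Df(\ba)=D^*(\ba)=\sum_{m=1}^{k_0}w_m^2-\frac{\left(\sum_{m=1}^{k_0}a_mw_m\right)^2}{1+\sum_{m=1}^{k_0}a_m^2}.
\label{main}
\end{equation}
The threshold scheme with parameter $\gamma^*$ attains this distortion.
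\end{theorem}

\begin{proof}
Write $\gamma=\gamma^*$ and $\br=\br(\gamma^*)$. Wherever $r_i\ne0$, we have $w_i-r_i=\gamma a_i$. Lemma~\ref{lem-threshold} thus gives $(\bw-\br)^T\br=\gamma\,\ba^T\br=\gamma^2$. For any code with feedback, (\ref{single}) gives $\|\br\|_J\le\ba^T\br=\gamma$. By Lemma~\ref{lem-cert}, the distortion of the code is at least $\gamma^2+\|\br\|^2$. By (\ref{uncoded}), this is the distortion of the threshold scheme. Finally, $\gamma^2+\|\br\|^2=\bw^T\br$, which is the right side of (\ref{main}).
\end{proof}

\subsection{Discussion}
\label{sec-discussion}
The sensors $k_0+1,\dots,K$ do not appear in (\ref{main}). Their spare power cannot be turned into accuracy by any code. Even if their data were handed to the receiver for free, the optimum would stay the same, since (\ref{main}) is also the optimum for the first $k_0$ sensors alone. A similar splitting of the optimal SNR appears in the proof of Theorem~1 of \cite{JJ}, where the relays that back off contribute as if their links to the receiver were noiseless. That observation is what suggests testing every code in the direction $\br$, which vanishes on those nodes.

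The distributed implementation of \cite{JJ} carries over. The receiver finds $\gamma^*$ in linear time after sorting, and broadcasts it. Sensor $i$ then needs only $w_i$, $g_i$, and $P_i$. By Theorem~\ref{thm-ind}, this one number is worth as much as unlimited delay and feedback of the entire channel output.

It is useful to compare (\ref{main}) with the usual bound for codes without feedback. Reveal all sources outside a set $A$ and apply the argument of \cite{NG} to the rest. This gives
\begin{equation}
D^*\ge D_{\rm cut}=\max_A\frac{\|\bw_A\|^2}{1+\|\ba_A\|^2}.
\label{dcut}
\end{equation}
For $\bw=[1\ \ M]^T$ and $\ba=[1/M\ \ M]^T$, we have $D_{\rm cut}<1$, while (\ref{main}) tends to $2$ as $M\to\infty$. So (\ref{dcut}) can be 3\,dB too low. It treats the sum as a single source and ignores that each sensor can influence the receiver only through its own link. The proof of Theorem~\ref{thm-ind} uses these $K$ individual limits and ties them together through $J\succeq0$.

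Theorem~\ref{thm-ind} also covers the complex baseband model of \cite{Cao,Liu} with circularly symmetric Gaussian sources. Once each sensor has cancelled the phase of its channel, a complex block of length $n$ is a real block of length $2n$.

\subsection{Numerical Results}
\label{sec-numerical}
Take three sensors with $\bw=[1\ \ 1\ \ 1]^T$ and $\ba=[1/2\ \ 1\ \ 4]^T$. Then $k_0=2$, $\gamma^*=2/3$, and $\br=[2/3\ \ 1/3\ \ 0]^T$. The distortions below are exact, and each scheme uses its best receiver gain.
\begin{center}
\begin{tabular}{lc}
\hline
Channel inversion at all sensors & $12/7$\\
Full power at all sensors & $98/73$\\
Threshold scheme, equal to $D^*$ and $\Df$ & $1$\\
Lower bound (\ref{dcut}) & $8/9$\\
\hline
\end{tabular}
\end{center}
The third sensor uses only $9/64$ of its power, and no code can make use of the remainder.

\section{Networks with Correlated Sources}
\label{sec-cor}
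When the sources are correlated, some $\Theta_{ii}$ exceed one, and (\ref{single}) is too weak to prove uncoded transmission optimal. We consider three settings in turn: a known covariance with positive dependence, an unknown covariance with bounded correlations, and an arbitrary known covariance.

\subsection{Totally Positive Correlation}
\label{sec-tp}
Call a positive definite matrix $\Sigma$ \emph{totally positive} if the off-diagonal entries of $\Sigma^{-1}$ are nonpositive. This is the Gaussian form of multivariate total positivity of order two \cite{KR}. Examples are a common correlation $\rho\in[0,1)$, the model $\Sigma_{ij}=\rho^{|i-j|}$, and noisy observations of one hidden source with positive gains. We need one standard fact \cite[Ch.~6]{BP}:
\begin{quote}
(F) A positive definite matrix with nonpositive off-diagonal entries has an entrywise nonnegative inverse.
\end{quote}

Let $\Sigma$ be totally positive. For each set $A$ of sensors, define $\bv^A$ and $\bp^A$ by
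\[
(\bv^A)_A=\Theta_{AA}^{-1}\ba_A,\qquad v^A_j=0\ \mbox{ for }j\notin A,\qquad\bp^A=\Theta\bv^A,
\]
with both vectors zero when $A$ is empty. Then $p^A_j=a_j$ for $j\in A$, and therefore
\begin{equation}
(\bv^A)^T\Theta\bv^A=(\bp^A)^T\Sigma\bp^A=(\bp^A)^T\bv^A=\ba^T\bv^A.
\label{energy}
\end{equation}
With $\bv=\bv^A$ and $\xi_j=p_j^A/a_j$, the uncoded scheme at full power meets (\ref{cut}) with equality. We will average these inequalities over $A$ so that the unknown input correlations $Q_{jl}$ cancel. Two lemmas prepare for this.

\begin{lemma}
\label{lem-mono}
If $A\subseteq A'$ and $j\notin A'$, then $p_j^{A'}\le p_j^A\le0$.
\end{lemma}

\begin{proof}
By (F), $\bv^A\ge0$. So $p^A_l=\sum_{m\in A}\Theta_{lm}v^A_m\le0$ for every $l\notin A$. In particular, $\bp^A\le\ba$. The vector $\bd=\bv^{A'}-\bv^A$ vanishes outside $A'$ and satisfies $\Theta_{A'A'}\bd_{A'}=(\ba-\bp^A)_{A'}\ge0$. By (F) again, $\bd\ge0$. Hence $p_j^{A'}-p_j^A=\sum_{m\in A'}\Theta_{jm}d_m\le0$.
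\end{proof}

\begin{lemma}
\label{lem-random}
For each sensor $i$ there is a random set $A$, always containing $i$, such that
\begin{equation}
\Exp\,\bp^A=a_i\bdel_i\qquad\mbox{and}\qquad\Exp\,p_j^Ap_l^A=0\ \mbox{ for all }j\ne l.
\label{orth}
\end{equation}
\end{lemma}

\begin{proof}
We use a sequence of mean-preserving random moves, a device familiar from dependent rounding \cite{GKPS}. The state is a set $A$ and a vector $\bp$ such that
\begin{equation}
p_j=a_j\ \mbox{ for }j\in A,\qquad p_j^A\le p_j<a_j\ \mbox{ for }j\notin A.
\label{invariant}
\end{equation}
Start with $A=\{i\}$ and $\bp=a_i\bdel_i$, which satisfy (\ref{invariant}) by Lemma~\ref{lem-mono}. As long as $\bp\ne\bp^A$, take the smallest $j\notin A$ with $p_j>p_j^A$ and make the following move.
\begin{itemize}
\item With probability $(p_j-p_j^A)/(a_j-p_j^A)$, set $p_j=a_j$ and add $j$ to $A$.
\item Otherwise, set $p_j=p_j^A$ and leave $A$ unchanged.
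\end{itemize}
By Lemma~\ref{lem-mono}, enlarging $A$ can only lower the limits $p_l^A$ for the indices $l$ that remain outside it. So (\ref{invariant}) is preserved. While $A$ stays the same, each index is moved at most once. The process therefore stops after at most $K^2$ moves, and then $\bp=\bp^A$.

Each move changes a single coordinate, and the change has conditional mean zero. Thus no move alters $\Exp\,p_j$, or $\Exp\,p_jp_l$ for $j\ne l$. The initial values of these expectations are those in (\ref{orth}).
\end{proof}

The next lemma replaces (\ref{single}). For $\br\ge0$, it says that no code is more precise in the direction $\Sigma\br$ than uncoded transmission at full power, for which $J=\ba\ba^T$.

\begin{lemma}
\label{lem-key}
If $\Sigma$ is totally positive, then every code with feedback satisfies
\[
\|\Sigma\br\|_J\le\ba^T\Sigma\br\qquad\mbox{for all }\br\ge0.
\]
\end{lemma}

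\begin{proof}
By the triangle inequality, it suffices to treat $\br=a_i\bdel_i$. Let $A$ be the random set of Lemma~\ref{lem-random}, and put $\xi^A_j=p_j^A/a_j$. Then $\Exp\,\bv^A=\Sigma\,\Exp\,\bp^A=\Sigma\br$. Using (\ref{orth}), $Q_{jj}\le a_j^2$, $\Sigma_{jj}=1$, and (\ref{energy}), we obtain
\[
\Exp\,(\bxi^A)^TQ\bxi^A=\sum_j\frac{Q_{jj}}{a_j^2}\Exp\,(p_j^A)^2
\le\sum_j\Exp\,(p_j^A)^2=\Exp\,(\bp^A)^T\Sigma\bp^A=\ba^T\Sigma\br.
\]
Since $\xi_j^A=1$ on $A$, Lemma~\ref{lem-cut} applies to $\bv^A$ and $\bxi^A$. Together with (\ref{energy}) and the Cauchy--Schwarz inequality, it gives
\begin{align*}
\|\Sigma\br\|_J\le\Exp\,\|\bv^A\|_J
&\le\Exp\sqrt{(\ba^T\bv^A)\,(\bxi^A)^TQ\bxi^A}\\
&\le\sqrt{\Exp\,\ba^T\bv^A}\;\sqrt{\Exp\,(\bxi^A)^TQ\bxi^A}\le\ba^T\Sigma\br.\qedhere
\end{align*}
\end{proof}

\begin{theorem}
\label{thm-tp}
Let $\Sigma$ be totally positive, and put $\gamma=\ba^T\Sigma\bw/(1+\ba^T\Sigma\ba)$. If $\gamma\le\phi_i$ for all $i$, then
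\[
\Df(\ba)=D^*(\ba)=\bw^T\Sigma\bw-\frac{(\ba^T\Sigma\bw)^2}{1+\ba^T\Sigma\ba}.
\]
The threshold scheme with parameter $\gamma$ attains this distortion.
\end{theorem}

\begin{proof}
By (F), $\gamma>0$. The hypothesis says that $\br=\bw-\gamma\ba\ge0$, and the definition of $\gamma$ gives $\ba^T\Sigma\br=\gamma$. The first condition in (\ref{cert}) follows at once, and the second follows from Lemma~\ref{lem-key}. So every code has distortion at least $\gamma^2+\br^T\Sigma\br$. This is (\ref{uncoded}) at $\bu=\ba$, and substituting $\gamma$ gives the stated value.
\end{proof}

The hypothesis means that no sensor is cut back by the threshold. It holds when $\ba$ is proportional to $\bw$, which is the matched case of \cite{Gastpar,TCDS} for a scalar hidden source. Theorem~\ref{thm-tp} shows that feedback does not help there either. In the next setting, Lemma~\ref{lem-key} gives an exact answer with no condition on the powers.

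\subsection{Bounded Correlation}
\label{sec-minimax}
A designer often knows only an upper bound on the correlations. Let $\Gamma$ be a totally positive matrix with unit diagonal. Let $\mathcal C(\Gamma)$ be the class of all distributions of $\bs(t)$, Gaussian or not, with zero means, unit variances, and $\Exp\,s_is_j\le\Gamma_{ij}$ for all $i,j$. The samples are still i.i.d.\ over time. Define
\[
F_\Gamma(\gamma)=\gamma^2+\br(\gamma)^T\Gamma\,\br(\gamma),\qquad\gamma\ge0.
\]
The least favorable source will be obtained by weakening some of the correlations in $\Gamma$. We first check that this keeps it totally positive.

\begin{lemma}
\label{lem-damp}
Let $C=\diag\{c_1,\dots,c_K\}$ with $0\le c_i\le1$. Then $\Sigma=C\Gamma C+I-C^2$ is totally positive, and $\mathcal N(0,\Sigma)$ belongs to $\mathcal C(\Gamma)$.
\end{lemma}

\begin{proof}
If $\bv^T\Sigma\bv=0$, then $C\bv=0$ and $(I-C^2)\bv=0$, so $\bv=0$. Thus $\Sigma$ is positive definite. Suppose that all $c_i<1$, and put $H=(I-C^2)^{-1}$. The matrix inversion lemma gives
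\[
\Sigma^{-1}=H-HC\left(\Gamma^{-1}+CHC\right)^{-1}CH.
\]
By (F), the inverse in the middle is entrywise nonnegative. As $H$ and $C$ are nonnegative and diagonal, $\Sigma^{-1}$ has nonpositive off-diagonal entries. The case $c_i\le1$ follows by continuity. Finally, $\Sigma_{ii}=1$, and $\Sigma_{ij}=c_ic_j\Gamma_{ij}\le\Gamma_{ij}$ for $i\ne j$ because $\Gamma_{ij}\ge0$ by (F).
\end{proof}

\begin{theorem}
\label{thm-minimax}
Let $\bw$ and $\ba$ be arbitrary, and let $\gamma$ minimize $F_\Gamma$. The threshold scheme with parameter $\gamma$ has distortion at most $F_\Gamma(\gamma)$ for every source in $\mathcal C(\Gamma)$. Conversely, $\mathcal C(\Gamma)$ contains a Gaussian source for which every code with feedback has distortion at least $F_\Gamma(\gamma)$. Hence the minimax distortion over all codes is $\min F_\Gamma$.
\end{theorem}

\begin{proof}
The function $F_\Gamma$ is continuous and tends to infinity. Its right derivative at $0$ is $-2\ba^T\Gamma\bw<0$. So a minimizer $\gamma$ exists and is positive. Write $\br=\br(\gamma)$. For any source in the class, the threshold scheme meets the power constraints and has distortion $\gamma^2+\sum_{i,j}r_ir_j\Exp\,s_is_j$. This is at most $F_\Gamma(\gamma)$ because $\br\ge0$.

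For the converse, let $A=\{i:\phi_i>\gamma\}$ and $B=\{i:\phi_i=\gamma\}$. The right and left derivatives of $F_\Gamma$ at its minimizer satisfy
\[
2\gamma-2\sum_{i\in A}a_i(\Gamma\br)_i\ge0,\qquad
2\gamma-2\sum_{i\in A\cup B}a_i(\Gamma\br)_i\le0.
\]
Hence there is $\sigma\in[0,1]$ such that
\begin{equation}
\gamma=\sum_{i\in A}a_i(\Gamma\br)_i+\sigma\sum_{i\in B}a_i(\Gamma\br)_i.
\label{stationary}
\end{equation}
Set $c_i=1$ on $A$, $c_i=\sigma$ on $B$, and $c_i=0$ elsewhere. Let the source be $\mathcal N(0,\Sigma)$ with $\Sigma$ as in Lemma~\ref{lem-damp}. Since $\br$ vanishes outside $A$, we have $C\br=\br$, and so $\Sigma\br=C\Gamma\br$. It follows that $\br^T\Sigma\br=\br^T\Gamma\br$ and, by (\ref{stationary}), that $\ba^T\Sigma\br=\gamma$.

The vector $\Sigma\br$ vanishes outside $A\cup B$, and on that set $w_i-r_i=\gamma a_i$. Thus $(\bw-\br)^T\Sigma\br=\gamma^2$. Lemma~\ref{lem-key} gives $\|\Sigma\br\|_J\le\gamma$ for every code with feedback. By Lemma~\ref{lem-cert}, the distortion of the code is at least $\gamma^2+\br^T\Gamma\br$.
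\end{proof}

The converse holds even for codes designed for the least favorable source. If all correlations are bounded by one number $\rho\in[0,1)$, the minimax distortion is
\begin{equation}
\min_{\gamma\ge0}\left\{\gamma^2+(1-\rho)\sum_ir_i(\gamma)^2+\rho\Big(\sum_ir_i(\gamma)\Big)^2\right\}.
\label{common}
\end{equation}
The formula also holds for $\rho=1$, where nothing is known about the correlations. Achievability is unchanged, and the converse follows by letting $\rho$ increase to $1$. The function in (\ref{common}) is convex and piecewise quadratic, with breakpoints $\phi_1,\dots,\phi_K$. Its minimizer is again found in one pass through the sorted list and is the only number that must be broadcast.

\subsection{Arbitrary Correlation}
\label{sec-general}
Now let $\Sigma$ be known and unrestricted. Coding can help in this case, and the next theorem says how much power it can save. Note that $1/\Theta_{ii}$ is the variance of $s_i$ given all the other sources.

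\begin{theorem}
\label{thm-general}
Let $\Sigma$ be any positive definite matrix with unit diagonal.
\begin{enumerate}
\item If $b_i=\sqrt{\Theta_{ii}}\,a_i$ for all $i$, then $\Du(\bb)\le\Df(\ba)\le D^*(\ba)\le\Du(\ba)$.
\item No factor $\Theta_{ii}$ can be lowered. Fix $i$, $a_i$, and $0<\beta<\sqrt{\Theta_{ii}}\,a_i$. If the other $a_j$ are large enough, then $D^*(\ba)<\Du(\bb')$ for every $\bb'$ with $b_i'=\beta$.
\item $D^*(\ba)=\Du(\ba)$ for all $\ba$ if and only if $\Sigma=I$.
\end{enumerate}
\end{theorem}

\begin{proof}
For the first part, let $(\gamma,\bu)$ minimize (\ref{uncoded}) subject to $|u_i|\le b_i$. We have $\gamma\ne0$, because taking $\bu$ proportional to $\bw$ already gives a distortion below $\bw^T\Sigma\bw$. Changing both signs if necessary, assume $\gamma>0$. Put $\br=\bw-\gamma\bu$ and $\bv=\Sigma\br$. Optimality in $\gamma$ gives $\gamma=\bu^T\bv$, so $(\bw-\br)^T\Sigma\br=\gamma^2$. The derivative of (\ref{uncoded}) in $u_i$ is $-2\gamma v_i$, so optimality in $u_i$ gives $u_iv_i=b_i|v_i|$. By (\ref{single}), every code for the limits $\ba$ satisfies $\|\bv\|_J\le\sum_ib_i|v_i|=\gamma$. Lemma~\ref{lem-cert} now yields $\Df(\ba)\ge\gamma^2+\br^T\Sigma\br=\Du(\bb)$.

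For the second part, reveal all sources other than $s_i$ to the receiver of an uncoded scheme. This shows that
\begin{equation}
\Du(\bb')\ge\frac{w_i^2}{\Theta_{ii}+\beta^2}.
\label{genie}
\end{equation}
We beat (\ref{genie}) by separate source and channel coding. Choose $\tau\in(0,1)$ and $q>0$ with
\[
\beta^2<1/q<\Theta_{ii}\left((1+a_i^2)^{1-\tau}-1\right).
\]
Let $U_i=s_i+\sqrt q\,N_i$, and let $U_j=s_j+\sqrt\eta\,N_j$ for $j\ne i$, where the $N_j$ are independent standard Gaussians. By the Berger--Tung inner bound (see \cite[Ch.~12]{EK} and \cite{WCW}), the distortion $\Var(T|U_1,\dots,U_K)$ is achievable from separate digital descriptions whose rates exceed $I(s_j;U_j)$ for $j\ne i$ and $I(s_i;U_i|\{U_j\}_{j\ne i})$ for sensor $i$. As $\eta\to0$,
\begin{align*}
I(s_i;U_i|\{U_j\}_{j\ne i})&\to\frac12\log\left(1+\frac1{q\Theta_{ii}}\right)<\frac{1-\tau}2\log(1+a_i^2),\\
\Var(T|U_1,\dots,U_K)&\to\frac{w_i^2}{\Theta_{ii}+1/q}<\frac{w_i^2}{\Theta_{ii}+\beta^2}.
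\end{align*}
Fix $\eta>0$ so small that both strict inequalities hold before the limit. Give sensor $i$ a fraction $1-\tau$ of the channel uses, which supports its rate. Divide the remaining uses equally among the other sensors. Their finite rates are supported once their $a_j$ are large enough.

For the third part, the case $\Sigma=I$ is Theorem~\ref{thm-ind}. If $\Sigma_{ij}\ne0$ for some $i\ne j$, then $\Theta_{ii}\ge1/(1-\Sigma_{ij}^2)>1$. The second part then applies with $\beta=a_i$ and $\bb'=\ba$.
\end{proof}

Thus uncoded transmission with $\Theta_{ii}$ times the power at each sensor $i$ is as good as any code. The factor depends only on the source covariance and not on the channels.

\subsection{Performance Comparison}
Return to the network of Section~\ref{sec-numerical}, with all correlations bounded by $\rho$. The minimizer in (\ref{common}) is $\gamma=6(1+\rho)/(9+4\rho)$, and the minimax distortion is
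\[
\frac{(1+\rho)(9-\rho)}{9+4\rho}.
\]
It rises from $1$ at $\rho=0$ to $16/13$ at $\rho=1$. The third sensor backs off for every $\rho$, and in the least favorable source it is independent of the other two.

Next, consider the difference of two sources with correlation $\rho>0$, sent with power $P$ each over unit gains. Soundararajan and Vishwanath \cite{SV} proved the lower bound $2(1-\rho)/(1+2P)$, and achieved $2(1-\rho)/(P+1/2)$ with lattices when $P>1/2$. Here $\Theta_{ii}=1/(1-\rho^2)$, and Theorem~\ref{thm-general} gives the stronger bound
\[
\Df\ge\frac{2(1-\rho)}{1+2P/(1+\rho)}.
\]
At high power, the ratio between the lattice distortion and the lower bound falls from $2$ to $2/(1+\rho)$.

Finally, suppose that sensor $i$ observes a hidden Gaussian source in independent Gaussian noise at SNR $h_i^2>0$. Up to an additive constant in the distortion, estimating the hidden source is the same as estimating its conditional mean, which is a weighted sum of the observations. Here $\Theta_{ii}\le1+h_i^2$. If every observation SNR is at most 0\,dB, coding and feedback together can therefore save at most 3\,dB per sensor, whatever the gains, the powers, and the number of sensors.

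\section{Conclusions and Future Work}
\label{sec-con}
We have determined the least distortion for computing a weighted sum of independent Gaussian sources over a Gaussian multiple-access channel with arbitrary gains and individual power limits. Threshold power control, previously known to be the best linear scheme, is the best of all schemes, with or without feedback. The same rule is exactly minimax when the correlations are bounded by a totally positive matrix. For a general known covariance, the worst-case power penalty of not coding is exactly $\Theta_{ii}$ at sensor $i$. In each case, the residual of the best linear scheme supplies the converse.

Several questions remain. We have not found the exact optimum for a known correlated source outside the range of Theorem~\ref{thm-tp}. Theorem~\ref{thm-general} brackets it and shows that coding is sometimes needed there. We also do not know whether total positivity can be weakened in Theorem~\ref{thm-minimax}. Finally, our results assume one channel use per sample and one receive antenna. The argument of Lemma~\ref{lem-cut} does not depend on these assumptions, but without them we have no scheme that meets the resulting bounds.

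\end{document}
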